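# Topological nodal knots and links in optical lattices

Claude

*Autonomous unpublished manuscript*

**Abstract.** Optical Raman lattices can host nodal chains, and it has been suggested that perturbing the Raman potential would turn these into nodal knots and links. We prove that, in the static two-band model, no such perturbation gives a knot or a Hopf link inside the Brillouin zone. We then show that the same lattice realizes *every* knot and link when a uniform force is applied and a single Raman coupling is modulated in time. An exact chiral symmetry pins the nodal lines to zero quasienergy. We also reduce the coupling range that knots require. A trefoil needs couplings only between sites of the same elementary cube. An arbitrary link needs couplings only within and between adjacent layers, with in-plane ranges linear in the size of its braid. The nodal lines can be reconstructed exactly from column-integrated spin polarizations.

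## I. Introduction

Lines of band degeneracy can form rings, chains [1], links [2,3] and knots [4,5]. Knots are the hardest to realize, because their lattice models involve distant couplings. The trefoil models of Refs. [4–7] reach at least two lattice constants, even after truncation. Bode and Dennis [8] constructed a polynomial vanishing on the closure of any braid with $s$ strands and $\ell$ crossings, with a degree bound of order $s^2\ell$. Such polynomials give lattice models for arbitrary links [7,9], whose range grows with the braid in all three directions.

Optical Raman lattices have been used to observe nodal lines and Weyl points [10,11]; see Ref. [12] for a recent review. Wang, Zhang, Shan, Mei and Jia [13] showed how to generate nodal chains in them, and suggested that perturbed Raman potentials would give links and knots. Other proposals produce particular families: a double helix winding around the Brillouin zone [2], linked Floquet nodal loops [14] and dissipative exceptional links [15]. Knots also occur in the spin textures of gapped Hopf insulators [16]. We know of no optical-lattice scheme for an arbitrary nodal knot.

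Here we give such a scheme, after showing why the static route fails. It uses only natural nearest-neighbor hopping and on-site spin flips. The beam geometry is the same for all links, and the link is selected by the modulation waveform. We also construct a trefoil model with the same range as the chain model of Ref. [13], and a model of range $(s,2\ell,1)$ for any closed braid with $s$ even. These two models apply to other platforms as well. All results are analytical.

Section II treats the static obstruction and the driven lattice. Section III derives the nodal knots and links, Sec. IV describes their detection, and Sec. V concludes.

## II. Optical Raman lattices with programmable spin-orbit couplings

We set $\hbar$ and the lattice spacing $\pi/k_0$ to one. A nodal knot or link means a set of disjoint smooth nodal loops contained in a ball of the Brillouin torus $T^3$.

A static cubic Raman lattice of the type used in Ref. [13] has the Bloch Hamiltonian

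$$
h=h_z\sigma_z+f\sigma_++f^*\sigma_-,\qquad h_z=m_z-2\sum_{u=x,y,z}t_u\cos k_u, \tag{1}
$$

where $\sigma_+=|{\uparrow}\rangle\langle{\downarrow}|$ and the Raman potential determines $f(\mathbf k)$. Assume $t_u>0$ and $m_z\ne\pm2t_x\pm2t_y\pm2t_z$. We first prove that, *for any $f$, each component of a nodal link of Eq. (1) is unknotted, and any two components have linking number zero.*

All nodes lie on the boundary of $V=\{h_z\le0\}$. The function $h_z$ is a Morse function with one minimum and three saddles of index one. By Morse theory [17], $V$ is connected and $\pi_1(V)$ is generated by the $g\le3$ coordinate circles through those saddles that lie in $V$. These circles are independent in $H_1(T^3)$, so $H_1(V)\to H_1(T^3)$ is injective. A nodal loop $K$ in a ball therefore bounds a 2-chain in $V$. Any other component can be pushed out of $V$, so the linking number vanishes.

Now thicken $V$ by a thin collar and push $K$ into the middle of the collar. Any loop avoiding $K$ can be pushed down into $V$, acquiring a meridian each time it passes through $K$. All meridians are conjugate by paths in $V$ running beneath $K$. The thickened region minus $K$ thus has a fundamental group with $g+1$ generators. The remaining index-one saddles add $3-g$ generators, and the higher critical points add none. Hence $\pi_1(T^3\setminus K)$ has rank at most four.

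Since $K$ lies in a ball, this group is the free product $\mathbb Z^3*\pi_1(S^3\setminus K)$. Ranks add under free products (Grushko's theorem [18]), so the knot group is cyclic. Only the unknot has a cyclic group [19], which completes the proof. The same argument covers any generic Hermitian two-band model with couplings only along the six nearest-neighbor bonds, because its $h_z$ takes the form in Eq. (1) after a shift of $\mathbf k$.

To avoid this obstruction, we average $h_z$ to zero by Bloch oscillations. We shift the Raman potential of Ref. [13] by half a lattice spacing along each axis, tune it to two-photon resonance, and add a spin-independent gradient:

$$
H_s=\sum_u\Big[\frac{p_u^2}{2m}+\bar V_u\cos^2k_0u+F_u(t)\,u\Big]+\big[\Omega_R(t)\sin k_0x\,\sin k_0y\,\sin k_0z\;\sigma_++\text{h.c.}\big]. \tag{2}
$$

Each sine is even about the sites and odd about the bond centers. The Raman term therefore gives on-site spin flips $(-1)^{j_x+j_y+j_z}\Omega(t)$, with $\Omega\propto\Omega_R$. It gives no spin flip over any displacement with an odd component. We absorb the alternating sign into the spin-down operators, as in Ref. [13], and the gradient into Peierls phases $\theta_u=\int_0^tF_u\,dt'$. The lowest-band tight-binding Hamiltonian is then

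$$
h(\mathbf k,t)=-2\sum_ut_u\cos[k_u-\theta_u(t)]\,\sigma_z+\Omega(t)\sigma_++\Omega^*(t)\sigma_-. \tag{3}
$$

Raman transitions in a tilted lattice can select a tunneling distance by their frequency [20,21]. We use this idea to synthesize any target coupling

$$
f(\mathbf k)=\sum_{|\mathbf d|_\infty\le R}f_{\mathbf d}\,e^{i\mathbf d\cdot\mathbf k}.
$$

The drive has period $2\tau$. For $0<t<\tau$ we choose

$$
\mathbf F=\frac{2\pi}{\tau}\big(N^2,\;N^2+N,\;N^2+N+1\big),\qquad
\Omega(t)=\lambda\sum_{\mathbf d}\frac{f_{\mathbf d}}{J_{\mathbf d}}\,e^{i\mathbf d\cdot\mathbf Ft}. \tag{4}
$$

Here $N>R$ is an integer, $\lambda>0$, and $J_{\mathbf d}=\prod_uJ_{d_u}(\rho)$ is a product of Bessel functions. The lattice depths are set so that $4t_u/F_u=\rho$, where $\rho$ is fixed and is not a zero of any $J_n$ (for example, $\rho=1$). The second half of the period is defined by

$$
\theta_u(2\tau-t)=\theta_u(t)+\pi,\qquad\Omega(2\tau-t)=\Omega(t). \tag{5}
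$$

In words, a short force pulse shifts each quasimomentum component by $\pi$, the force is reversed, and the waveform is played backward. A second kick ends the period.

In the interaction picture of the hopping term, the first half has the Hamiltonian $\Omega e^{i\varphi}\sigma_++\text{h.c.}$, with

$$
\varphi(\mathbf k,t)=\rho\sum_u\sin(k_u-F_ut)-\chi,\qquad\chi=\rho\sum_u\sin k_u. \tag{6}
$$

The two pictures coincide at $t=\tau$, where $\varphi=0$. The expansion $e^{i\rho\sin x}=\sum_nJ_n(\rho)e^{inx}$ gives

$$
\frac1\tau\int_0^\tau\Omega e^{i\varphi}dt=\lambda e^{-i\chi}(f+r),\qquad
r=\sum_{\mathbf d}\frac{f_{\mathbf d}}{J_{\mathbf d}}\sum_{\mathbf q}J_{\mathbf d+\mathbf q}\,e^{i(\mathbf d+\mathbf q)\cdot\mathbf k}. \tag{7}
$$

The inner sum runs over nonzero integer vectors with $\mathbf q\cdot\mathbf F=0$, that is,

$$
N^2(q_x+q_y+q_z)+N(q_y+q_z)+q_z=0.
$$

Thus $N$ divides $q_z$, and if $q_z=0$, then $q_y$ is a nonzero multiple of $N$. In both cases $|\mathbf q|_\infty\ge N$. With $\|r\|=\sup|r|+\sup|\nabla r|$ and $M=\sum_{\mathbf d}|f_{\mathbf d}/J_{\mathbf d}|$, we obtain

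$$
\|r\|\le M\sum_{|\mathbf d|_\infty\ge N-R}(1+|\mathbf d|)\,|J_{\mathbf d}|. \tag{8}
$$

This decays faster than exponentially in $N$, since $|J_n(\rho)|\le(\rho/2)^{|n|}/|n|!$. Up to this error and the gauge phase $\chi$, each tone sets one spin-orbit coupling independently.

## III. Chiral symmetry protected nodal knots and links

A time average does not by itself establish nodal lines, because an arbitrarily small $\sigma_z$ correction could gap them. Equation (5) excludes such corrections to all orders. It gives the chiral symmetry

$$
\sigma_zh(\mathbf k,t)\sigma_z=-h(\mathbf k,2\tau-t). \tag{9}
$$

As in the theory of chiral driven chains [22], the second half of the evolution is then $\sigma_zU_1^\dagger\sigma_z$, where $U_1$ is the first half. The exact Floquet operator $U$ follows:

$$
U_1=\begin{pmatrix}\alpha&\beta\\-\beta^*&\alpha^*\end{pmatrix},\qquad
U=\sigma_zU_1^\dagger\sigma_zU_1=\begin{pmatrix}1-2|\beta|^2&2\alpha^*\beta\\-2\alpha\beta^*&1-2|\beta|^2\end{pmatrix}. \tag{10}
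$$

The quasienergies are $\pm\tau^{-1}\arcsin|\beta|$. Let $\Lambda=\lambda\tau M$, which bounds $\int_0^\tau|\Omega|dt$, and take $\Lambda<\pi/2$. In the interaction picture the Bloch vector turns by at most $2\Lambda$, so $|\alpha|\ge\cos\Lambda>0$. The bands therefore touch only at zero quasienergy, and exactly where $\beta(\mathbf k)=0$.

Equation (10) also survives longer-range terms in the lowest band. Even harmonics of the dispersion are spin independent and average to a constant. Odd harmonics multiply $\sigma_z$ and are reversed by the kick. The Raman matrix element has only even harmonics, which the kick leaves unchanged.

We call $f:T^3\to\mathbb C$ *regular* if its differential has rank two at every zero. Regularity is an open condition in the norm $\|\cdot\|$. Along a smooth path of regular functions, the zero set changes by an ambient isotopy. This follows from the implicit function theorem and the isotopy extension theorem [23].

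We now prove that, *for any regular trigonometric polynomial $f$, the exact nodal set of the drive (3)–(5) is ambient isotopic to the zero set of $f$ for all sufficiently large $N$ and sufficiently small $\Lambda>0$.*

Only odd orders of the Dyson series contribute to $\beta$, and each carries one net factor $e^{-i\chi}$. With that factor removed, the term of order $n$ has modulus at most $\Lambda^n/n!$. By Eq. (6), its gradient is at most $\sqrt3\,n\rho\Lambda^n/n!$. The first order is given by Eq. (7), so

$$
\Big\|\frac{ie^{i\chi}\beta}{\lambda\tau}-f\Big\|\le\|r\|+M\Big[\frac{\sinh\Lambda}{\Lambda}-1+\sqrt3\rho(\cosh\Lambda-1)\Big]. \tag{11}
$$

The right side tends to zero as $N\to\infty$ and $\Lambda\to0$. The straight path between the two functions on the left is then regular, which proves the claim. In particular, the drive creates no extra nodal lines. It remains to construct regular functions with knotted zeros.

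We begin with the trefoil. Put $\vartheta=k_x+k_y+k_z$ and

$$
\begin{aligned}
f&=e^{-i\vartheta}P^2-\delta\,W,\\
P&=e^{ik_x}+e^{ik_y}+e^{ik_z}-\sqrt3,\qquad W=D+2i\sin\vartheta,\\
D&=\sin(k_y-k_x)+\sin(k_z-k_y)+\sin(k_x-k_z).
\end{aligned} \tag{12}
$$

This function has 17 Fourier components, all with $\mathbf d\in\{-1,0,1\}^3$. It imitates the usual square-minus-cube form [4,5], but $W$ supplies the threefold winding without a cube. We show that *for $0<\delta\le1/50$ it is regular and its zero set is a single trefoil.*

First consider the ring $\mathcal C=\{P=0\}$. Write $z_u=e^{ik_u}$. The map $\sum_uz_u$ is critical only when the $z_u$ are collinear, and its modulus is then 1 or 3. The curves $\sum_uz_u=a$ with $1<a<3$ are therefore regular and mutually isotopic. They avoid $z_u=-1$, so they lie in the open cube $|k_u|<\pi$. As $a\to3$ they approach the small circle $\vartheta=0$, $|\mathbf k|^2=2(3-a)$. Hence $\mathcal C$ is one unknotted loop. Its parallel copy at small real $P>0$ shrinks to a point without meeting $\mathcal C$, so the transverse coordinate $P$ has no twist.

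Next we find the winding of $W$ on $\mathcal C$. There the $z_u$ are the roots of $z^3-\sqrt3z^2+\sqrt3e^{i\vartheta}z-e^{i\vartheta}$. Moreover,

$$
(z_x-z_y)(z_y-z_z)(z_x-z_z)=2ie^{i\vartheta}D.
$$

Equating the square of this product to the discriminant of the cubic gives

$$
D^2=6\sqrt3\cos\vartheta-9. \tag{13}
$$

This is an oval with $|\vartheta|\le\pi/6$ modulo $2\pi$. Around it $W$ winds once, and

$$
|W|^2=6\sqrt3\cos\vartheta-5-4\cos^2\vartheta\ge1.
$$

The pair $(D,e^{i\vartheta})$ determines $(z_x,z_y,z_z)$ up to cyclic permutations, which act freely on $\mathcal C$. The circle $\mathcal C/\mathbb Z_3$ thus maps injectively, and hence homeomorphically, onto the oval. So $W$ winds $\pm3$ times on $\mathcal C$, while $e^{i\vartheta}$ does not wind.

For small $\delta$, all zeros lie in a thin tube around $\mathcal C$. In each cross section, $P=\pm(\delta e^{i\vartheta}W)^{1/2}$ has exactly one solution for each sign, because the right side is a contraction. These two points make three half-turns as we go once around the untwisted unknot $\mathcal C$. They trace a trefoil.

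Finally we prove regularity up to $\delta=1/50$, so that the knot type cannot change. At a zero, $|P|^2=\delta|W|\le\sqrt{13}\,\delta$, and so $|P|<0.27$. The squared smaller singular value of $dP$ is $\min_\psi\sum_u\sin^2(k_u-\psi)$. If this were at most $1/4$, every $|\cos(k_u-\psi)|$ would be at least $\sqrt3/2$. Equal signs of the cosines would give $|\sum z_u|>2.5$. Mixed signs would give $|\sum z_u|^2\le(2-\sqrt3/2)^2+3/4<1.43^2$. Both imply $|P|>0.3$.

The singular value therefore exceeds $1/2$ wherever $|P|\le0.3$. Lifting the segment from $P$ to $0$ shows that each zero lies within distance $2|P|$ of $\mathcal C$. The gradients of $D$ and $2\sin\vartheta$ are orthogonal and have lengths at most $2\sqrt3$, so $dW$ has norm at most $2\sqrt3$. Hence $|W|\ge1-4\sqrt{3\delta|W|}$, which forces $|P|\ge0.62\sqrt\delta$. Now

$$
e^{i\vartheta}df=2P\,dP-iP^2d\vartheta-\delta e^{i\vartheta}dW
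$$

has smaller singular value at least

$$
|P|-\sqrt3|P|^2-2\sqrt3\,\delta\ \ge\ \sqrt\delta\,\big(0.62-4.14\sqrt\delta\big)>0. \tag{14}
$$

Here we used that $y-\sqrt3y^2$ increases for $y<0.27$. This completes the proof. By Sec. II, the diagonal couplings cannot all be dispensed with.

We turn to arbitrary links. By Alexander's theorem [19], every link is the closure of a braid $\gamma_{i_1}^{e_1}\cdots\gamma_{i_\ell}^{e_\ell}$ on $s$ strands, with $\ell\ge1$ and $e_p=\pm1$. Here $\gamma_i$ crosses strand $i$ over strand $i+1$. Adding one strand and one crossing if needed, we take $s$ even. We prove that *the link is the entire zero set of a regular function whose couplings obey*

$$
|d_x|\le s,\qquad|d_y|\le2\ell,\qquad|d_z|\le1. \tag{15}
$$

Only $O(s\ell)$ tones are needed. The bound on $d_z$ is optimal, since without $k_z$ dependence all nodal lines are straight. The construction resolves the touching points of a nodal chain, an idea used for particular chains in Ref. [24].

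Set $L=2\ell$, and introduce a grid with columns $x_i=2\pi i/s$ and rows $y_j=2\pi j/L$, where $1\le i\le s$ and $1\le j\le L$. For the $p$th letter, choose the row $j_p\in\{2p-1,2p\}$ with $(-1)^{i_p+j_p}=-e_p$. Define

$$
\Phi_n(k)=\frac{\sin^2(nk/2)}{n^2\sin^2(k/2)},\qquad c_n(k)=\cos\frac{\pi}{2n}-\cos\Big(k-\frac\pi n\Big).
$$

The Fejér kernel $\Phi_n\ge0$ has degree $n-1$. It equals one at $k=0$ and vanishes at the other grid points, and its $n$ grid translates sum to one. The function $c_n$ is negative only for $\pi/2n<k<3\pi/2n$, and its two zeros are also zeros of $\cos nk$.

Let $G_j=\cos(sk_x)/c_s(k_x-x_{i_p})$ when $j=j_p$, and $G_j=\cos sk_x$ on the other rows. Each $G_j$ is a trigonometric polynomial. Our model is

$$
\begin{aligned}
f&=1-\cos k_z-\eta G+i\,(B-\epsilon A\sin k_z),\\
B&=\sin(sk_x/2)\,\sin(Lk_y/2),\\
G&=c_L(k_y)\sum_{j=1}^L\Phi_L(k_y-y_j)\,G_j(k_x),\\
A&=1-2\sum_{p=1}^{\ell}\Phi_s(k_x-x_{i_p+1})\big[\Phi_L(k_y-y_{2p-1})+\Phi_L(k_y-y_{2p})\big],
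\end{aligned} \tag{16}
$$

with $0<\eta<1/\max|G|$ and $\epsilon>0$ sufficiently small. It satisfies Eq. (15), and its ingredients have three properties.

1. $B$ vanishes exactly on the grid and has nondegenerate saddles at the vertices. Its sign is $(-1)^{i+j}$ in the cell with lower left corner $(i,j)$.
2. $A=-1$ at the vertices $(i_p+1,2p-1)$ and $(i_p+1,2p)$, and $A=1$ at all other vertices.
3. $G>0$ on every column from row 1 to row $L$, and on the $\ell$ *rungs* joining $(i_p,j_p)$ to $(i_p+1,j_p)$. On every other edge, $G$ has two simple zeros and is negative between them.

The graph $\Gamma=\{B=0,\ G\ge0\}$ therefore consists of $s$ columns, $\ell$ rungs and some dangling stubs. It avoids the lines $k_x=\pi/s$ and $k_y=\pi/L$.

The surface $\operatorname{Re}f=0$ has two sheets over $G>0$, joined along $G=0$. On them $|k_z|<\pi/2$ and $\sin k_z=\pm S$, where $S=\sqrt{\eta G(2-\eta G)}$. At $\epsilon=0$, the zeros form a nodal chain lying over $\Gamma$, with touching points above and below the vertices. This chain lies in an open cube, and so do the zeros for small $\epsilon$.

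Away from the touching points, $f$ is regular at $\epsilon=0$. For $k_z\neq0$ this holds because $\partial_{k_z}\operatorname{Re}f\ne0$ and $\nabla B\ne0$. For $k_z=0$ it holds because the zeros of $G$ along the edges are simple. Near a touching point, $\operatorname{Im}f$ restricted to the sheet is $B\mp\epsilon AS$. Its only nearby critical value is $\mp\epsilon AS+O(\epsilon^2)\ne0$. So $f$ is regular for small $\epsilon>0$.

This argument uses only that $A\neq0$ at the vertices. It therefore holds uniformly along the linear interpolation from $A$ to any smooth function with the same vertex values. To identify the link, we may thus assume that $A$ has one simple zero on each edge of $\Gamma$ whose endpoints have opposite signs, and no other zero on $\Gamma$.

The zeros satisfy $B=\pm\epsilon AS$, so they project onto the boundary of the thin ribbon

$$
|B|\le\epsilon|A|S \tag{17}
$$

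around $\Gamma$. Crossings occur only at the zeros of $A$ on $\Gamma$, where the strand $B=+\epsilon AS$ is on top. The stubs contribute no crossings.

Each column of the ribbon has two boundary strands, joined at its top and bottom. Call one the *braid strand*: the right one where $A>0$, and the left one where $A<0$. Call the other the *return strand*.

The $p$th rung runs from a vertex with $A>0$ on its left to one with $A<0$ on its right. It therefore exchanges the braid strands of columns $i_p$ and $i_p+1$, with one crossing. By property 1, the slope of the upper strand has sign $-(-1)^{i_p+j_p}=e_p$. Read toward increasing $k_y$, this crossing is $\gamma_{i_p}^{e_p}$.

A return strand crosses only the braid strand of its own column, and only on edges whose lower row is even. By property 1, it is always on top in odd columns and always underneath in even columns. It is thus a closing arc lying entirely in front of the braid or entirely behind it. A front arc can be enlarged in the plane of its column until it clears everything else, and then swung around the column to the back. Doing this for each front arc gives the standard closure of the braid, as claimed.

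Each of these nodal lines carries a Berry phase $\pi$, because $\beta$ winds once around a regular zero. The surface states are governed by the winding number $\nu(k_x,k_y)$ of $\beta$ along $k_z$ [22]. In Eq. (16), $f$ traces an ellipse as $k_z$ varies, and this ellipse encloses the origin exactly inside the ribbon (17). Hence $\nu=\operatorname{sgn}A$ on the ribbon and $\nu=0$ outside it, up to the small displacement of the nodal lines allowed by Eq. (11). The drumhead region thus traces a diagram of the link.

## IV. Experimental detection of nodal knots and links

Time-of-flight images integrate over $k_z$. The virtual slicing used in Refs. [10,11,13] overcomes this with symmetries that reflect $k_z$, which a general knot lacks. We instead extend Bloch-state tomography [25,26] by using the Bloch oscillation itself to resolve $k_z$.

Fill the lowest band with spin-down fermions and apply the first half of the drive. By Eq. (10), the state at each $\mathbf k$ is $(\beta,\alpha^*)^T$, so

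$$
\langle\sigma_x\rangle-i\langle\sigma_y\rangle=2\alpha\beta. \tag{18}
$$

Since $\alpha\ne0$, the transverse polarization vanishes exactly on the nodal set. It therefore suffices to measure

$$
Q(\mathbf k)=e^{i\chi}\alpha\beta=\sum_nQ_n(k_x,k_y)\,e^{ink_z}.
$$

Switch off the Raman coupling and keep the force on for a time $t'$. This multiplies Eq. (18) by $e^{-i\varphi(\mathbf k,t')}$. A short Raman $\pi/2$ pulse, with one of two phases, then converts $\sigma_x$ or $\sigma_y$ into a population difference. After band mapping and correction for the known momentum shifts, the two spin-resolved images give

$$
\int_{-\pi}^{\pi}\frac{dk_z}{2\pi}\big(\langle\sigma_x\rangle-i\langle\sigma_y\rangle\big)
=2e^{-i\rho[\sin(k_x-F_xt')+\sin(k_y-F_yt')]}\sum_nJ_n(\rho)\,Q_n\,e^{inF_zt'}. \tag{19}
$$

The prefactor is known at each pixel, and no $J_n(\rho)$ vanishes. Dividing by the prefactor and Fourier transforming over one Bloch period $2\pi/F_z$ yields every $Q_n$, and hence the full nodal set. This inversion is exact in the model (3) for all $\Lambda<\pi/2$, and it assumes no spatial symmetry.

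For the models (12) and (16), *six images determine the link type* when $N$ is large and $\Lambda$ is small. Take $F_zt'=0,\,2\pi/3,\,4\pi/3$. A three-point Fourier transform of Eq. (19) gives

$$
\tilde Q=\sum_{n'=-1}^{1}\frac{e^{in'k_z}}{J_{n'}(\rho)}\sum_{n\equiv n'\ (\mathrm{mod}\ 3)}J_n(\rho)\,Q_n. \tag{20}
$$

The linear map $Q\mapsto\tilde Q$ is bounded in $\|\cdot\|$, because $\sum_n|J_n(\rho)|<\infty$. It leaves $f$ unchanged, because $|d_z|\le1$. The even Dyson orders give $\|\alpha-1\|=O(\Lambda^2)$. By Eq. (11), both $iQ/\lambda\tau$ and $i\tilde Q/\lambda\tau$ therefore converge to $f$ in this norm, and their zero sets are isotopic.

## V. Summary

Changing the Raman potential in the static two-band model cannot tie a knot or a Hopf link inside the Brillouin zone. With a force and one modulated Raman coupling, the same lattice hosts any knot or link at exactly zero quasienergy, and column-integrated images reconstruct it. A trefoil needs no longer couplings than the nodal chain of Ref. [13], and an arbitrary link needs only the range $(s,2\ell,1)$.

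These results assume noninteracting atoms in the lowest band, with kicks and readout pulses treated as instantaneous. A residual two-photon detuning breaks Eq. (9) and must be kept small. The link type is guaranteed only for weak driving, where the quasienergies lie far below the hopping rate and one period lasts about $2N^2$ Bloch oscillations. The scheme is therefore much more demanding than the static nodal chain, and we have not shown that present coherence times suffice. Because Eq. (10) holds at any drive strength, stronger and shorter waveforms can be optimized without losing the symmetry protection.
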